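\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\R{{\mathbb R}} \def\E{{\mathbb E}} \def\P{{\mathbb P}}
\def\1{{\bf 1}} \def\sX{{\cal X}} \def\sH{{\cal H}} \def\eps{\varepsilon}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\begin{document}

\title{\Large\bf A Characterization of L\'evy Processes Satisfying the Uniform Boundary Harnack Principle in General Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions on the L\'evy triplet for an arbitrary discontinuous L\'evy process in $\R^d$, $d\ge1$, to satisfy the uniform boundary Harnack principle in general open sets. We also obtain a necessary and sufficient condition within a large class of Hunt processes on metric spaces.
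\end{abstract}

\section{Introduction}

A boundary Harnack principle says that two nonnegative harmonic functions which vanish near a part of the boundary decay there at the same rate. It is called uniform if the comparison constant depends neither on the open set nor on the scale.

For rotationally symmetric stable processes, the principle was obtained in Lipschitz domains by Bogdan \cite{B}, in $\kappa$-fat sets by Song and Wu \cite{SW}, and in its uniform version by Bogdan, Kulczycki and Kwa\'snicki \cite{BKK1}. Kim, Song and Vondra\v{c}ek \cite{KSV} extended the uniform version to purely discontinuous rotationally symmetric L\'evy processes whose L\'evy density is comparable to that of a subordinate Brownian motion. They assumed that the Laplace exponent of the subordinator is a complete Bernstein function with upper and lower scaling.

Several wider sufficient conditions have been found since. Kim and Mimica \cite{KM} included geometric stable processes. Bogdan, Kumagai and Kwa\'snicki \cite{BKK2} treated Feller processes in duality, with a constant that may depend on the scale; see \cite{CW2} for a recent extension. From this Grzywny and Kwa\'snicki \cite{GK} derived the uniform principle for isotropic unimodal L\'evy processes under a scaling condition on the L\'evy density. The most general sufficient conditions we know of are those of Cao and Chen \cite{CC}, which require neither symmetry nor duality.

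Less is known about necessity. Assuming comparability of the jump kernel and duality, Chen and Wang \cite{CW1} showed that the scale invariant principle in a given open set is equivalent to an estimate for Green functions of its subsets. They deduced that it fails in narrow cones for a class of subordinate Brownian motions with Gaussian component.

In this paper we determine all discontinuous L\'evy processes for which the uniform boundary Harnack principle holds. No symmetry, scaling, monotonicity or absolute continuity is assumed in advance.

Let $X$ be a L\'evy process in $\R^d$ with generator
$$
\tfrac12{\rm tr}(Q\nabla^2f(x))+b\cdot\nabla f(x)+\int\big(f(x+z)-f(x)-z\cdot\nabla f(x)\1_{\{|z|<1\}}\big)\nu(dz).
$$
For $r>0$ let $\pi_r(z)=z\min(1,r/|z|)$ and define
$$
N(r)=\nu(\{|z|\ge r\}),\qquad A(r)=b+\int\big(\pi_r(z)-z\1_{\{|z|<1\}}\big)\nu(dz),
$$
$$
h(r)=\frac1{r^2}\Big({\rm tr}\,Q+\int|\pi_r(z)|^2\nu(dz)\Big)+\frac{|A(r)|}{r}.
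$$
The vector $A(r)$ is the mean velocity of $X$ after all jumps are cut down to length at most $r$. The function $h\ge N$ is a version of Pruitt's function \cite{P}. Consider the following conditions.

\medskip\noindent
{\bf (J):} $\nu$ has a density $j:\R^d\setminus\{0\}\to[0,\infty)$ such that, for some $C_J\ge1$,
$$
C_J^{-1}j(z)\le j(z+w)\le C_J\,j(z),\qquad z\ne0,\quad |w|\le\tfrac12(|z|\wedge1).
$$
{\bf (T):} For some $C_T\ge1$,
$$
h(r)\le C_T\,\nu\big(\{z:\ |z|\ge r,\ z\cdot A(r)\ge0\}\big),\qquad 0<r\le1.
$$

Write $\tau_D=\inf\{t\ge0:X_t\notin D\}$. For an open set $D$ and $U=D\cap B(z_0,r)$, let $\sH(D,z_0,r)$ be the class of nonnegative functions $u$ which vanish on $B(z_0,r)\setminus D$ and are regular harmonic in $U$, that is, $u(x)=\E_x[u(X_{\tau_U})]$ for $x\in U$. With $\kappa\in(0,1)$, the inequality we study is
\begin{equation}\label{bhp}
u(x)v(y)\le c\,u(y)v(x)\qquad\text{for all }u,v\in\sH(D,z_0,r),\quad x,y\in D\cap B(z_0,\kappa r).
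\end{equation}
Under {\bf (J)}, the Poisson kernel of $D$ is $K_D(x,y)=\E_x\int_0^{\tau_D}j(y-X_t)\,dt$ for $x\in D$, $y\notin\overline D$. Our main result is the following.

\begin{thm}\label{main}
Let $X$ be a L\'evy process in $\R^d$, $d\ge1$, with $\nu\ne0$. The following are equivalent.
\begin{itemize}
\item[(a)] {\bf (J)} and {\bf (T)} hold.
\item[(b)] For every $\kappa\in(0,1)$ there is $c$ such that \eqref{bhp} holds for all $z_0\in\R^d$, all open sets $D$ and all $r\in(0,1]$.
\item[(c)] For every bounded open set $D$ there are $c=c(D)$ and $r_D>0$ such that \eqref{bhp} holds with $\kappa=1/2$ for all $z_0\in\partial D$ and $r<r_D$.
\end{itemize}
In this case one can take $c=c(d,C_J,C_T,\kappa)$ in (b). With a constant of the same kind, and for the same $z_0,D,r$, we also have:
\begin{itemize}
\item[(i)] For $u\in\sH(D,z_0,r)$ and $x\in D\cap B(z_0,\kappa r)$,
$$
c^{-1}u(x)\le \E_x[\tau_{D\cap B(z_0,r)}]\int_{B(z_0,\kappa r)^c}u(z)j(z-z_0)\,dz\le c\,u(x).
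$$
\item[(ii)] For $x_1,x_2\in D\cap B(z_0,\kappa r)$ and $y_1,y_2\notin\overline D\cup B(z_0,r)$,
$$
K_D(x_1,y_1)K_D(x_2,y_2)\le c\,K_D(x_1,y_2)K_D(x_2,y_1).
$$
\end{itemize}
\end{thm}

For symmetric processes the criterion takes a familiar form.

\begin{corollary}\label{sym}
Let $X$ be a symmetric L\'evy process with $\nu\neq0$ and L\'evy exponent $\Psi$, and put $\Psi^*(s)=\sup_{|\xi|\le s}\Psi(\xi)$. Then Theorem \ref{main}(b) holds if and only if {\bf (J)} holds and, for some $\alpha<2$ and $a>0$,
\begin{equation}\label{usc}
\Psi^*(\lambda s)\le a\lambda^\alpha\Psi^*(s),\qquad \lambda,s\ge1.
\end{equation}
\end{corollary}

The processes of \cite{KSV} satisfy {\bf (J)} by the last two displays of \cite[Section 2]{KSV}, and they satisfy \eqref{usc} by the upper scaling condition assumed there. So both parts of \cite[Theorem 1.1]{KSV} are special cases of our results.

Much of the proof does not use translation invariance. Let $X$ be a Hunt process on a locally compact separable metric space $(\sX,\rho)$ with L\'evy system $(J(x,dz),dt)$, and put $N(x,r)=J(x,\sX\setminus B(x,r))$. For $R\in(0,\infty]$ and constants $C_0,C_1\ge1$, $\beta>0$, consider the following conditions.

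\medskip\noindent
{\bf (M1):} $0<N(y,s)\le C_0(r/s)^\beta N(x,r)<\infty$ whenever $0<s\le r<R$ and $\rho(x,y)\le r$.

\medskip\noindent
{\bf (M2):} Whenever $\rho(x,y)<R$,
$$
J(y,dz)\le C_0\Big(1+\frac{\rho(x,y)}{\rho(x,z)\wedge\rho(y,z)}\Big)^{\beta}J(x,dz)\quad\text{on }\sX\setminus\{x,y\}.
$$
{\bf (E):} $N(x,r)\,\E_x[\tau_{B(x,r)}]\ge C_1^{-1}$ for all $x\in\sX$ and $0<r<R$.

\begin{thm}\label{hunt}
Assume {\bf (M1)}.
\begin{itemize}
\item[(i)] If {\bf (M2)} and {\bf (E)} hold, then \eqref{bhp} holds for all $z_0$, all open sets $D$ and all $r<R/2$, with $c=c(C_0,C_1,\beta,\kappa)$.
\item[(ii)] If $X$ is conservative and \eqref{bhp} holds with $\kappa=1/2$ and one constant $c$ for all $z_0$, all open sets $D$ and all $r<R/2$, then {\bf (E)} holds for some $C_1$.
\end{itemize}
\end{thm}

Let us compare this with \cite[Theorem 1.3]{CC}. That theorem assumes $N(x,r)\asymp1/\phi(r)$ and $\P_x(\tau_{B(x,r)}<t)\le ct/\phi(r)$ for a doubling function $\phi$ independent of $x$; these imply {\bf (M1)} and {\bf (E)}. It also assumes two conditions on $J$. The first, (Jc.1), is the stronger form of {\bf (M2)} with $\rho(y,z)$ in the denominator, and the second is not needed here. Thus, up to a constant factor in the range of radii, Theorem \ref{hunt} contains that result and supplies a converse.

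When $\nu$ is infinite and $j$ is comparable to a radial decreasing function, the implication (a)$\Rightarrow$(b) of Theorem \ref{main} can be deduced from \cite{CC} and \cite{P}. However, (Jc.1) is not necessary in any dimension, even for rotationally symmetric processes. On the line, the uniform principle can hold although upward and downward jumps have different orders. See Examples \ref{ex1} and \ref{ex2}.

Section 2 collects preliminary facts. Section 3 contains an estimate for one-dimensional processes, which replaces {\bf (M2)} when $d=1$. In Section 4 we estimate exit probabilities and subharmonic functions. The sufficiency parts of both theorems are proved in Section 5 through an approximate factorization, following the scheme of \cite{BKK1,KSV,BKK2}. The necessity parts are proved in Section 6. In Section 7 we prove Corollary \ref{sym}, give examples and treat unbounded radii.

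The constants $C_J,C_T,C_0,C_1,\beta$ keep their meaning throughout. The letter $c$ denotes a positive constant that may change at each appearance, and $c_1,c_2,\dots$ are fixed within one proof. In Sections 2--5 they depend only on the parameters listed in the theorems, and on $\delta$ in Section 3. We write $f\asymp g$ if $c^{-1}g\le f\le cg$, and $B_r=B(0,r)$ in $\R^d$. All functions are universally measurable.

\section{Preliminaries}

Let $X$ be a Hunt process as above, with lifetime $\zeta$. Functions are set equal to zero at the cemetery. For $s>0$ and $f\ge0$ put
$$
\sigma_s=\inf\{t\in(0,\zeta):\rho(X_{t-},X_t)\ge s\},\qquad J_sf(y)=\int_{\{\rho(y,z)\ge s\}}f(z)J(y,dz).
$$
We use two cases of the L\'evy system formula. If $V$ is open, $x\in V$ and $f\ge0$ vanishes on $\overline V$, then
\begin{equation}\label{ls1}
\E_x[f(X_{\tau_V});\tau_V<\infty]=\E_x\int_0^{\tau_V}\!\!\int f(z)J(X_t,dz)\,dt .
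\end{equation}
If $T\le\sigma_s$ is a finite stopping time and $f\ge0$, then
\begin{equation}\label{ls2}
\E_x[f(X_T);T=\sigma_s]=\E_x\int_0^TJ_sf(X_t)\,dt .
\end{equation}
Assume {\bf (M1)} and let $r<R/2$. Up to the exit time from $B(x_0,r)$ there is at most one jump of length at least $2r$. Such jumps occur at rate $N(X_t,2r)\ge N(x_0,r)/(2^\beta C_0)$. Hence, for $x\in B(x_0,r)$,
\begin{equation}\label{up}
\frac{N(x_0,r)}{2^\beta C_0}\,\E_x[\tau_{B(x_0,r)}]\le\P_x(\sigma_{2r}\le\tau_{B(x_0,r)})\le1 .
\end{equation}

In the rest of this section $X$ is a L\'evy process with $\nu\neq0$. Given $r>0$, put
\begin{equation}\label{Z}
Z_t=X_t-\sum_{s\le t}\big(\Delta X_s-\pi_{2r}(\Delta X_s)\big).
\end{equation}
This is a L\'evy process with bounded jumps, and $Z_t-tA(2r)$ is a martingale. If $X$ starts in an open set $V\subset B_r$, then
\begin{equation}\label{Z2}
Z_t=X_t\ \text{ for }t<\tau_V,\qquad Z_{\tau_V}=X_{\tau_V-}+\pi_{2r}(\Delta X_{\tau_V}),\qquad |Z_{\tau_V}|\le3r.
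\end{equation}
The next estimate is due to Pruitt \cite{P}. We include a proof for our version of $h$.

\begin{lemma}\label{pruitt}
For $r>0$ and $x\in B_r$, we have $\E_x[\tau_{B_r}]\le7/h(2r)$ and $\E_0[\tau_{B_r}]\ge1/(4h(2r))$.
\end{lemma}

\pf Let $A=A(2r)$ and $v={\rm tr}\,Q+\int|\pi_{2r}|^2d\nu$, so that $4r^2h(2r)=v+2r|A|$. The process $|Z_t|^2-\int_0^t(2Z_s\cdot A+v)\,ds$ is a martingale. Optional stopping at $T=\tau_{B_r}\wedge n$ gives
$$
|A|\,\E_xT\le4r,\qquad v\,\E_xT\le9r^2+2r|A|\,\E_xT\le17r^2.
$$
Thus $4h(2r)\E_xT\le25$, and we let $n\to\infty$. By \eqref{Z2} we also have $|Z_{\tau_{B_r}}|\ge r$, so the same martingale gives $r^2\le(v+2r|A|)\E_0[\tau_{B_r}]$. \qed

The letter $\Gamma$ will denote a connected component of $\R^d\setminus\{0\}$. It is the whole of this set if $d\ge2$, and a half-line if $d=1$. Put $N_\Gamma(r)=\nu(\Gamma\setminus B_r)$.

\begin{lemma}\label{chain}
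Assume {\bf (J)}. There are $c,\beta>0$, depending only on $d$ and $C_J$, such that
\begin{equation}\label{j1}
j(z')\le c\Big(1+\frac{|z-z'|}{|z|\wedge|z'|}\Big)^\beta j(z),\qquad z,z'\in\Gamma,\quad|z-z'|\le12,
\end{equation}
and, for $0<s\le r\le4$ and $z\in\Gamma$ with $|z|=r$,
\begin{equation}\label{j2}
r^dj(z)\le cN_\Gamma(r),\qquad N_\Gamma(s)\le c(r/s)^\beta N_\Gamma(r).
\end{equation}
\end{lemma}

\pf If $|z|\wedge|z'|\ge13$, join the two points by a segment. Otherwise both lie in $B_{25}$, and we join them by a radial segment and, if $d\geq2$, an arc of a circle centered at $0$. In either case the path can be divided into at most
$c+c\log\big(1+|z-z'|/(|z|\wedge|z'|)\big)$ steps to which {\bf (J)} applies. This proves \eqref{j1}.

For $|z|=r$, \eqref{j1} gives $j\asymp j(z)$ on $\Gamma\cap(B_{2r}\setminus B_r)$ and $j\le c(r/s)^\beta j(z)$ on $\Gamma\cap(B_r\setminus B_s)$. Integrating yields \eqref{j2}. \qed

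\begin{corollary}\label{check}
If {\bf (J)} and {\bf (T)} hold, then {\bf (M1)} and {\bf (E)} hold with $R=4$. If $d\ge2$, so does {\bf (M2)}. The constants depend only on $d,C_J,C_T$.
\end{corollary}

\pf Here $J(x,dz)=j(z-x)\,dz$ and $N(x,r)=N(r)$. So {\bf (M1)} follows from \eqref{j2} and $\nu\neq0$, and {\bf (M2)} for $d\ge2$ follows from \eqref{j1}. For $r<4$, Lemma \ref{pruitt}, {\bf (T)} and \eqref{j2} give
$\E_0[\tau_{B_r}]\ge\E_0[\tau_{B_{r/8}}]\ge(4C_TN(r/4))^{-1}\ge c/N(r)$. \qed

\section{An Estimate for L\'evy Processes in $\R$}

When $d=1$, condition {\bf (J)} does not relate $j(r)$ to $j(-r)$. We show that, under {\bf (T)}, a direction in which the process rarely jumps is also one in which it rarely travels. Both conditions are invariant under $X\mapsto-X$, so it is enough to consider the positive direction.

\begin{prop}\label{oned}
Let $d=1$ and $\nu\neq0$, and assume {\bf (J)} and {\bf (T)}. For every $\delta\in(0,1)$ there is $c=c(C_J,C_T,\delta)$ such that
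$$
\P_0\big(X_t\ge\delta r\text{ for some }t<\sigma_{2r}\big)\le c\,\frac{r\,j(r)}{N(r)},\qquad0<r\le1.
$$
\end{prop}

\pf Let $q=N(2r)\asymp N(r)$, and let $\eta>0$ be any number with $rj(r)\le\eta q$. It suffices to bound the probability by $c\eta$. We may assume $\eta\le\eta_0$, where $\eta_0\in(0,1)$ is a constant chosen below. By \eqref{j1},
\begin{equation}\label{pos}
\nu([s,2r))\le c_1(r/s)^\beta\eta q,\qquad0<s\le r.
\end{equation}
Let $G=(-\infty,-2r]\cup[\delta r/2,\infty)$, and let $\sigma\le\sigma_{2r}$ be the time of the first jump with $\Delta X\in G$. Since $\nu(G)\ge q$,
\begin{equation}\label{first}
\P_0(\sigma<\sigma_{2r})=\nu([\delta r/2,2r))/\nu(G)\le c_1(2/\delta)^\beta\eta.
\end{equation}

Let $a\in(0,1/4]$ be a constant, also chosen below, and put
$$
\lambda=\frac{\log(1/\eta)}{\delta r},\qquad s=\frac a\lambda .
$$
Then $r/s=\log(1/\eta)/(a\delta)$. By \eqref{pos}, once $a$ is fixed we can choose $\eta_0$ so small that
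\begin{equation}\label{small}
2s<\delta r/2,\qquad \eta^{-1/2}\nu([s,2r))\le q/4 .
\end{equation}

Consider $M_t=e^{\lambda X_t}\1_{\{t<\sigma\}}$. The jumps in $G$ are independent of the rest of the process, which has bounded jumps. The L\'evy--Khintchine formula therefore gives $\E_0M_t=e^{t\psi}$, where
$$
\psi=\tfrac12Q\lambda^2+\lambda A(s)+\int F\,d\nu,\qquad F(z)=e^{\lambda z}\1_{\{z\notin G\}}-1-\lambda\pi_s(z).
$$
We claim that $\psi\le0$. We have
$$
F(z)\le\begin{cases}
\lambda^2z^2,&|z|<s,\\
e^{-a}-1+a\le\lambda^2s^2,&-2s<z\le-s,\\
e^{-2a}-1+a\le-a/2,&-2r<z\le-2s,\\
e^{\lambda\delta r/2}=\eta^{-1/2},&s\le z<\delta r/2,\\
-1+a\le-1/2,&z\in G.
\end{cases}
$$
With $m=\nu((-2r,-2s])$, these bounds and \eqref{small} give
$$
\psi\le a^2h(s)+\lambda A(s)-\frac a2\,m-\frac q4 .
$$
By \eqref{small}, $\nu([s,\infty))\le2q$ and $N(2s)\le m+2q$. Hence {\bf (T)} and \eqref{j2} give $h(s)\le c_2(m+2q)$, with $c_2$ independent of $a$. If $A(s)>0$, then {\bf (T)} also gives
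$$
\lambda A(s)\le a\,h(s)\le aC_T\,\nu([s,\infty))\le2aC_Tq .
$$
The resulting bound on $\lambda A(s)$ is trivial if $A(s)\le0$. Therefore
$$
\psi\le(c_2a^2-a/2)\,m+(2c_2a^2+2aC_T-1/4)\,q .
$$
Choose $a$ so small that both coefficients are negative. This proves the claim.

By independence of increments, $M$ is then a nonnegative supermartingale with $M_0=1$. So $\P_0(X_t\ge\delta r\text{ for some }t<\sigma)\le e^{-\lambda\delta r}=\eta$. Adding \eqref{first} completes the proof. \qed

\section{Exit and Supremum Estimates}

In this section $X$ is a Hunt process satisfying {\bf (M1)} and {\bf (E)}. Both main estimates come from stopping $X$ at its first jump of length at least $s$.

\begin{lemma}\label{travel}
There is an integer $k=k(C_0,C_1,\beta)\ge1$ such that, for $x\in\sX$, $s<R/2$ and $\tau=\tau_{B(x,2ks)}$,
$$
\P_x(\tau<\sigma_s\wedge\zeta)\le2^{-\beta-1}.
$$
Moreover, $X_t\in B(x,(2k+1)s)$ whenever $t\le\tau$ and $t<\sigma_s\wedge\zeta$.
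\end{lemma}

\pf By \eqref{up} and {\bf (E)}, for every $y$,
$$
\P_y(\tau_{B(y,s)}<\sigma_s)\le\theta:=1-(2^\beta C_0C_1)^{-1}.
$$
Let $S_0=0$, and let $S_{i+1}$ be the first exit time from $B(X_{S_i},s)$ after $S_i$. If $S_{i+1}<\sigma_s\wedge\zeta$, then $\rho(X_{S_i},X_{S_{i+1}})<2s$. So $\tau<\sigma_s\wedge\zeta$ forces $S_k\le\tau$. By the strong Markov property, $\P_x(S_k<\sigma_s\wedge\zeta)\le\theta^k$. Choose $k$ with $\theta^k\le2^{-\beta-1}$. The last assertion holds because $\rho(x,X_{t-})\le2ks$ and $\rho(X_{t-},X_t)<s$. \qed

Cao and Chen \cite[Proposition 3.1]{CC} proved an estimate of the next type under their hypotheses, using the box method. We use an induction over shrinking balls.

\begin{lemma}\label{exit}
There is $c$ such that, for $r<R/2$ and every open set $V$ with $x_0\in V\subset B(x_0,r)$,
$$
\P_{x_0}\big(X_{\tau_V}\in\sX\setminus B(x_0,r)\big)\le c\,N(x_0,r)\,\E_{x_0}[\tau_V].
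$$
\end{lemma}

\pf Put $O_n=B(x_0,2^{-n}r)$, $a=2^{-\beta-1}$ and $\lambda=2^{2\beta+2}(2k+1)^\beta C_0N(x_0,r)$. Define
$$
w(x)=\P_x(X_{\tau_V}\in\sX\setminus O_0)-\lambda\,\E_x[\tau_V],\qquad x\in\sX.
$$
This function is bounded by \eqref{up}, is at most $1$, and vanishes on $O_0\setminus V$. We show that $w\le a^n$ on $O_n$ for all $n\geq0$. This gives $w(x_0)\le0$, which is the assertion.

The case $n=0$ is clear. Suppose the bound holds for $0,\dots,n$, and let $x\in O_{n+1}\cap V$. Put
$$
s=\frac{2^{-n-1}r}{2k+1},\qquad T=\tau_V\wedge\tau_{B(x,2ks)}\wedge\sigma_s ,
$$
so that $B(x,(2k+1)s)\subset O_n$. By the strong Markov property,
\begin{equation}\label{w1}
w(x)=\E_x[w(X_T)]-\lambda\,\E_xT.
\end{equation}
If $T<\sigma_s$ and $w(X_T)>0$, then $T<\zeta$ and $X_T\in O_n\cap V$, and hence $T=\tau_{B(x,2ks)}$. By Lemma \ref{travel},
\begin{equation}\label{w2}
\E_x[w(X_T);T<\sigma_s]\le a^{n+1}.
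\end{equation}

The induction hypothesis gives $w^+\le a^{n-1}+\sum_{m=0}^{n-1}a^{m-1}\1_{\sX\setminus O_m}$. If $y\in O_n$ and $z\notin O_m$ with $m<n$, then $\rho(y,z)\ge2^{-m-1}r$. Thus, for $y\in O_n$, {\bf (M1)} yields
\begin{align*}
J_sw^+(y)&\le a^{n-1}N(y,s)+\sum_{m=0}^{n-1}a^{m-1}N(y,2^{-m-1}r)\\
&\le(2k+1)^\beta C_0N(x_0,r)\sum_{m=0}^na^{m-1}2^{(m+1)\beta}\le\lambda .
\end{align*}
By \eqref{ls2}, $\E_x[w(X_T);T=\sigma_s]\le\lambda\,\E_xT$. Together with \eqref{w1} and \eqref{w2}, this gives $w(x)\le a^{n+1}$. \qed

Call $w\ge0$ \emph{subharmonic} in a ball $B$ if $w(x)\le\E_x[w(X_T)]$ for all $x\in B$ and all stopping times $T\le\tau_B$. The next lemma plays the role of the supremum estimate \cite[Theorem 3.4]{BKK2}. Its proof uses the standard device of absorbing a weighted supremum.

\begin{lemma}\label{sup}
Let $r<R/2$, and let $w\ge0$ be bounded on $\sX$ and subharmonic in $B(x_0,r)$. Suppose that
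$$
J_sw(y)\le(r/s)^\beta I\qquad\text{for all }y\in B(x_0,r),\ 0<s\le r.
$$
Then $w(x_0)\le c\,I/N(x_0,r)$.
\end{lemma}

\pf For $x\in B(x_0,r)$ let $\delta(x)=r-\rho(x,x_0)$, and let $S=\sup_{B(x_0,r)}(\delta/r)^\beta w<\infty$. Given $x$, put $s=\delta(x)/(4k+2)$ and $T=\tau_{B(x,2ks)}\wedge\sigma_s$. By subharmonicity, Lemma \ref{travel} and \eqref{ls2},
$$
w(x)\le2^{-\beta-1}\sup_{B(x,\delta(x)/2)}w+(r/s)^\beta I\,\E_xT .
$$
On $B(x,\delta(x)/2)$ we have $\delta\ge\delta(x)/2$, and $\E_xT\le c/N(x_0,r)$ by \eqref{up}. Multiplying by $(\delta(x)/r)^\beta$ and taking the supremum gives $S\le S/2+cI/N(x_0,r)$. Since $w(x_0)\le S$, the lemma follows. \qed

\section{Uniform Boundary Harnack Principle}

We treat two cases together.

\medskip\noindent
{\it Case 1.} $X$ is a Hunt process satisfying {\bf (M1)}, {\bf (M2)} and {\bf (E)}, and $r<R/2$.

\noindent
{\it Case 2.} $X$ is a L\'evy process in $\R$ with $\nu\ne0$ satisfying {\bf (J)} and {\bf (T)}, and $r\le1$. Here we translate so that $z_0=0$.

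\medskip\noindent
By Corollary \ref{check}, Section 4 applies in both cases. Fix $\kappa\in(0,1)$ and an open set $D$, and write
$$
\ell=\frac{(1-\kappa)r}5,\qquad B^i=B(z_0,\kappa r+i\ell)\quad(0\le i\le5),\qquad U=D\cap B^5,\qquad N=N(z_0,r).
$$
Note that $B^5=B(z_0,r)$, and that $N(x,\ell)\asymp N$ for $x\in B^5$ by {\bf (M1)}. For $i\le4$,
\begin{equation}\label{comp}
J(y,dz)\asymp J(z_0,dz)\quad\text{on }\sX\setminus B^{i+1},\qquad y\in B^i.
\end{equation}
In Case 1 this follows from {\bf (M2)}. In Case 2 it follows from \eqref{j1}, because $z-y$ and $z$ have the same sign.

Every $u\in\sH(D,z_0,r)$ is subharmonic in $B^5$. Indeed, if $T\le\tau_{B^5}$, then $u(X_{\tau_U})=0$ on $\{\tau_U<T\}$, and so $u(x)=\E_x[u(X_{T\wedge\tau_U})]\le\E_x[u(X_T)]$.

\begin{lemma}\label{carleson}
Let $u\in\sH(D,z_0,r)$ be bounded, and put
$$
M=\sup_{B^2}u,\qquad\Lambda=\int_{\sX\setminus B^2}u(z)J(z_0,dz).
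$$
Then $M\le c\,\Lambda/N$.
\end{lemma}

\pf The function $w=(u-M)^+$ is subharmonic in $B^5$ by Jensen's inequality. It vanishes on $B^2$ and satisfies $w\le u$. Let $x\in B^2$ and $\tau=\tau_{B^3}$. We first show that
\begin{equation}\label{key}
\E_x[w(X_\tau);X_\tau\in B^4]\le c\,\Lambda/N.
\end{equation}

In Case 1, {\bf (M2)} gives $J_sw(y)\le c(\ell/s)^\beta\Lambda$ for $y\in B^5$ and $s\le\ell$. Lemma \ref{sup}, applied to the balls $B(x_0,\ell)$ with $x_0\in B^4$, shows that $w\le c\Lambda/N$ on $B^4$. This proves \eqref{key}.

In Case 2, the set $B^4\setminus B^3$ consists of $L=[\kappa r+3\ell,\kappa r+4\ell)$ and $-L$. Let $\eta=rj(r)/N$, so that $\eta\le c$ by \eqref{j2}. On $\{X_\tau\in L\}$ we have $\tau<\sigma_{2r}$ and $X_\tau-x\ge\ell$. Proposition \ref{oned} gives
\begin{equation}\label{eta}
\P_x(X_\tau\in L)\le c\,\eta.
\end{equation}
If $\eta=0$, then $L$ does not contribute to \eqref{key}. Suppose $\eta>0$. We claim that
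\begin{equation}\label{eta2}
j(z-y)\le c(\ell/s)^\beta\eta^{-1}j(z)\qquad\text{if }0<y<r,\ \ z\notin B^2,\ \ s\le\ell\wedge|z-y|.
\end{equation}
If $z<0$ or $z\ge2r$, then $z$ and $z-y$ have the same sign and absolute value at least $\ell$, so $j(z-y)\le cj(z)$ by \eqref{j1}. Otherwise $2\ell\le z<2r$ and $s\le|z-y|<2r$. Then \eqref{j1} and \eqref{j2} give
$$
j(z-y)\le c(r/s)^\beta\big(j(r)+j(-r)\big)\le c(r/s)^\beta N/r,\qquad N/r=\eta^{-1}j(r)\le c\,\eta^{-1}j(z).
$$
This proves \eqref{eta2}. Hence $J_sw(y)\le c(\ell/s)^\beta\Lambda/\eta$ for $0<y<r$ and $s\le\ell$, and Lemma \ref{sup} gives $w\le c\Lambda/(\eta N)$ on $L$. By \eqref{eta}, the contribution of $L$ to \eqref{key} is at most $c\Lambda/N$. The same argument for $-X$ handles $-L$, so \eqref{key} holds in Case 2 as well.

By \eqref{ls1}, \eqref{comp} and \eqref{up},
$$
\E_x[u(X_\tau);X_\tau\notin B^4]\le c\,\Lambda\,\E_x\tau\le c\,\Lambda/N.
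$$
By \eqref{ls1}, \eqref{comp} and {\bf (E)},
$$
\P_x(X_\tau\in\sX\setminus B^4)\ge c\,N\,\E_x[\tau_{B(x,\ell)}]\ge c_1>0.
$$
Since $u\le M+w$, these bounds and \eqref{key} give
$$
u(x)\le\E_x[u(X_\tau)]\le(1-c_1)M+c\,\Lambda/N.
$$
Taking the supremum over $x\in B^2$ proves the lemma. \qed

\begin{prop}\label{factor}
For $u\in\sH(D,z_0,r)$ and $x\in D\cap B^0$,
$$
u(x)\asymp\E_x[\tau_U]\int_{\sX\setminus B^0}u(z)J(z_0,dz).
$$
\end{prop}

\pf The functions $x\mapsto\E_x[(u\wedge n)(X_{\tau_U})]$ are bounded, belong to $\sH(D,z_0,r)$ and increase to $u$. So we may assume that $u$ is bounded. By Lemma \ref{carleson} and {\bf (M1)},
$$
\Lambda\le\int_{\sX\setminus B^0}u(z)J(z_0,dz)\le\Lambda+M\,N(z_0,\kappa r)\le c\,\Lambda.
$$
Let $V=D\cap B(x,\ell)\subset B^1$. If $X_{\tau_V}\in U$, then $X_{\tau_V}\notin B(x,\ell)$. So Lemma \ref{exit} gives
\begin{equation}\label{pu}
\P_x(X_{\tau_V}\in U)\le c\,N\,\E_x[\tau_V].
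\end{equation}
By the strong Markov property, \eqref{pu} and \eqref{up},
$$
\E_x[\tau_V]\le\E_x[\tau_U]\le\E_x[\tau_V]+\P_x(X_{\tau_V}\in U)\sup_y\E_y[\tau_U]\le c\,\E_x[\tau_V].
$$
Finally, since $u=0$ on $B^2\setminus U$,
$$
u(x)=\E_x[u(X_{\tau_V});X_{\tau_V}\notin B^2]+\E_x[u(X_{\tau_V});X_{\tau_V}\in U\cap B^2].
$$
The first term is comparable to $\Lambda\,\E_x[\tau_V]$ by \eqref{ls1} and \eqref{comp}. The second is at most $cMN\,\E_x[\tau_V]\le c\Lambda\,\E_x[\tau_V]$ by \eqref{pu} and Lemma \ref{carleson}. Thus $u(x)\asymp\Lambda\,\E_x[\tau_V]\asymp\Lambda\,\E_x[\tau_U]$. \qed

\noindent{\bf Proof of Theorem \ref{hunt}(i).} Apply Proposition \ref{factor} to each of the four factors in \eqref{bhp}. \qed

\noindent{\bf Proof that (a) implies (b), (i) and (ii) in Theorem \ref{main}.} By Corollary \ref{check}, we are in Case 1 if $d\ge2$ and in Case 2 if $d=1$. Proposition \ref{factor} is (i), and (b) follows from it.

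For (ii), let $r'=(1+\kappa)r/2$. For $i=1,2$ let $F_i$ be the ball with center $y_i$ and radius $\frac12\min({\rm dist}(y_i,D),(1-\kappa)r)$. It is disjoint from $\overline D\cup B(z_0,r')$, so the function
$$
u_i(x)=\P_x(\tau_D<\infty,\ X_{\tau_D}\in F_i)
$$
belongs to $\sH(D,z_0,r')$. By \eqref{ls1} and {\bf (J)}, $u_i(x)=\int_{F_i}K_D(x,y)\,dy\asymp|F_i|\,K_D(x,y_i)$ for $x\in D$. Now apply (b) to $u_1,u_2$, with $r'$ and $2\kappa/(1+\kappa)$ in place of $r$ and $\kappa$. \qed

\section{Necessity of the Conditions}

Clearly (b) implies (c) in Theorem \ref{main}. We now assume (c) and prove (a). As in \cite{CW1}, one of our test functions will be the probability of leaving by a long jump. Let $e_1$ be the first coordinate vector.

\begin{lemma}\label{red}
There are $c_0\ge1$ and $r_0\in(0,1/2]$ such that \eqref{bhp} holds with $c=c_0$, $\kappa=1/2$ and $z_0=0$, for every $r\le r_0$ and every open set $U\subset B_r$ with $0\in\partial U$ in place of $D$.
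\end{lemma}

\pf Otherwise, for each $n$ there are $r_n\le2^{-n-2}$ and such a set $U_n\subset B_{r_n}$ for which \eqref{bhp} fails with $c=n$. Put $z_n=2^{-n}e_1$ and $D=\bigcup_n(z_n+U_n)$. The balls $B(z_n,r_n)$ are disjoint, so $D\cap B(z_n,r_n)=z_n+U_n$ and $z_n\in\partial D$. By translation invariance, (c) fails for $D$. \qed

\begin{lemma}\label{necJ}
Condition {\bf (J)} holds.
\end{lemma}

\pf Let $r\le r_0$. For a continuous $f\ge0$ with compact support in $\{|z|>r\}$, the function $\Phi_f(y)=\int f(y+z)\nu(dz)$ is continuous on $\overline{B_r}$. Take $x\in B_{r/2}\setminus\{0\}$ with $\nu(\{x,-x\})=0$. For small $\eps$ put
$$
U=B(x,\eps)\cup B(\eps e_1,\eps),\qquad u_f(y)=\E_y[f(X_{\tau_U})],\qquad m_\eps=\E_0[\tau_{B_\eps}].
$$
Then $0\in\partial U$ and $u_f\in\sH(U,0,r)$. By \eqref{ls1}, $u_f(y)=\E_y\int_0^{\tau_U}\Phi_f(X_t)\,dt$ for $y\in U$.

Start $X$ at the center of one of the two balls. The mean exit time from that ball is $m_\eps$. By \eqref{ls1}, the probability that this exit leads into the other ball is at most
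$$
m_\eps\,\nu\big(B(x,3\eps)\cup B(-x,3\eps)\big)=o(m_\eps).
$$
In that event, the mean of the remaining time in $U$ is at most $7/h(2r)$ by Lemma \ref{pruitt}. Hence $u_f(x)/m_\eps\to\Phi_f(x)$ and $u_f(\eps e_1)/m_\eps\to\Phi_f(0)$ as $\eps\to0$. For any two such functions $f,g$, Lemma \ref{red} now gives
\begin{equation}\label{cross}
\Phi_f(x)\Phi_g(0)\le c_0\,\Phi_f(0)\Phi_g(x).
\end{equation}
Only countably many $x$ were excluded, so by continuity \eqref{cross} holds for all $x\in B_{r/2}$.

Since $\nu\ne0$, we can fix a continuous $g\geq0$ with compact support in $\R^d\setminus\{0\}$ and $\Phi_g(0)>0$. Choose $r_1\le r_0$ so that $g$ is supported in $\{|z|>r_1\}$ and $\frac12\le\Phi_g/\Phi_g(0)\le2$ on $B_{r_1}$. Using \eqref{cross} for the pairs $(f,g)$ and $(g,f)$, we get, for $r\le r_1$ and $x\in B_{r/2}$,
$$
(2c_0)^{-1}\nu(F)\le\nu(F-x)\le2c_0\,\nu(F)\qquad\text{for all open }F\subset\{|z|>r\}.
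$$
Define $j(z)=\limsup_{n\to\infty}\nu(B(z,1/n))/|B_{1/n}|$ for $z\ne0$. Then
\begin{equation}\label{jloc}
(2c_0)^{-1}j(z)\le j(z-x)\le2c_0\,j(z),\qquad|x|<\tfrac12(|z|\wedge r_1).
\end{equation}
By the differentiation theorem for measures \cite[Chapter 7]{Ru}, $j$ is a version of the density of the absolutely continuous part of $\nu$, and the singular part is carried by $\{j=\infty\}$. Since $j$ is finite almost everywhere, \eqref{jloc} shows that it is finite everywhere. Thus $\nu(dz)=j(z)\,dz$.

If $|w|\le\frac12(|z|\wedge1)$, the segment from $z$ to $z+w$ can be divided into at most $c/r_1$ steps to which \eqref{jloc} applies. This gives {\bf (J)}. \qed

\begin{lemma}\label{necT}
Condition {\bf (T)} holds.
\end{lemma}

\pf Let $r\le r_0$. Choose a unit vector $e$ with $e\cdot A(2r)=|A(2r)|$, and let $\Gamma$ be the component containing $e$. Put $x=re/4$, $y=-re/4$ and
$$
V=\{z\in B_r:e\cdot z>0\},\qquad W=B(y,r/8),\qquad U=V\cup W,\qquad F=\Gamma\setminus B_r .
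$$
Then $0\in\partial U$, and the functions
$$
u(z)=\P_z(X_{\tau_U}\in F),\qquad v(z)=\P_z(X_{\tau_U}\notin B_{2r})
$$
belong to $\sH(U,0,r)$.

Start $X$ at $x$ and let $Z$ be as in \eqref{Z}. By the choice of $e$, the process $e\cdot Z$ is a submartingale. We claim that $e\cdot Z_{\tau_V}\le0$ if $X_{\tau_V}\notin F$. For $d\ge2$ we then have $X_{\tau_V}\in B_r\setminus V$, and $Z_{\tau_V}=X_{\tau_V}$ by \eqref{Z2}. For $d=1$ we have $eX_{\tau_V}\le0$, and either $Z_{\tau_V}=X_{\tau_V}$ or $eZ_{\tau_V}\le r-2r$. This proves the claim, and therefore
$$
r/4\le\E_x[e\cdot Z_{\tau_V}]\le3r\,\P_x(X_{\tau_V}\in F)\le3r\,u(x).
$$

Every jump from $W$ to $V\cup F$ belongs to $\Gamma\setminus B_{r/8}$. So \eqref{ls1} and Lemma \ref{pruitt} give
$$
u(y)\le N_\Gamma(r/8)\,\E_y[\tau_W],\qquad v(y)\ge N(3r)\,\E_y[\tau_W],\qquad v(x)\le\frac{7N(r)}{h(2r)}.
$$
Insert these bounds and $u(x)\ge1/12$ into $u(x)v(y)\le c_0u(y)v(x)$. By Lemma \ref{necJ} we may use \eqref{j2}, and we obtain
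\begin{equation}\label{hN}
h(2r)\le84c_0\,\frac{N(r)}{N(3r)}\,N_\Gamma(r/8)\le c\,N_\Gamma(2r).
\end{equation}

If $d=1$, this gives the inequality in {\bf (T)} at radius $2r$. If $d\ge2$, then \eqref{j1} shows that $j(-z)\asymp j(z)$ on $B_1$ and that $j$ is bounded away from zero on $B_2\setminus B_1$. Hence $N(s)\le c\,\nu(\{|z|\ge s,\ e\cdot z\ge0\})$, uniformly in $e$ and $s\le1$. So in every dimension {\bf (T)} holds for radii up to $2r_0$.

On $[2r_0,1]$ the function $h$ is bounded, so it remains to bound the right side of {\bf (T)} from below there. This is clear from \eqref{j1}, unless $d=1$ and $j$ vanishes on a half-line, say $(-\infty,0)$. In that case {\bf (T)} at radius $2r_0$ forces $A(2r_0)\ge0$. Since $A$ is then increasing, the right side is at least $C_TN(1)>0$ on $[2r_0,1]$. \qed

This completes the proof of Theorem \ref{main}.

\bigskip
\noindent{\bf Proof of Theorem \ref{hunt}(ii).} By {\bf (M1)} and the monotonicity of exit times, it suffices to prove {\bf (E)} for $r<R/3$. Fix $x_0$ and put $N=N(x_0,r)$,
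$$
B=B(x_0,r),\qquad W=B(x_0,r/8),\qquad S=\{z:r/8\le\rho(x_0,z)\le r/4\},\qquad U=B\setminus S.
$$
The functions $u(x)=\P_x(X_{\tau_U}\notin B)$ and $v(x)=\P_x(X_{\tau_U}\notin B(x_0,2r))$ belong to $\sH(U,x_0,r)$. By \eqref{ls1} and {\bf (M1)},
$$
u(x_0)\le cN\,\E_{x_0}[\tau_W],\qquad v(x_0)\ge c^{-1}N\,\E_{x_0}[\tau_W],\qquad v(x)\le cN\,\E_x[\tau_U]\quad(x\in U).
$$
Put $B'=B(x_0,r/2)$ and $B''=B(x_0,r/3)$. Since $X_{\tau_U}\in S\cup(\sX\setminus B)$, inequality \eqref{bhp} yields
\begin{equation}\label{ph1}
\P_x(X_{\tau_U}\notin B')=u(x)\le c_1N\,\E_x[\tau_U],\qquad x\in U\cap B'.
\end{equation}
After increasing $c_1$, we also get from \eqref{ls1} and {\bf (M1)} that
\begin{equation}\label{ph2}
\P_x(X_{\tau_{B''}}\notin B')\le c_1N\,\E_x[\tau_{B''}],\qquad x\in S.
\end{equation}

Start $X$ at $x_0$ and let $T_0=0$. Let $T_{n+1}$ be the first exit time after $T_n$ from $U$ if $n$ is even, and from $B''$ if $n$ is odd. Let $n_*$ be the first $n$ with $X_{T_n}\notin B'$. For $n\le n_*$ we have $T_n\le\tau_B$, which is finite by \eqref{up}. For $1\le n<n_*$ the points $X_{T_n}$ alternate between $S$ and $B'\setminus B''$, and these sets are at distance at least $r/12$. As paths have left limits, $n_*<\infty$ almost surely. By the strong Markov property, \eqref{ph1} and \eqref{ph2},
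$$
1=\sum_{n\ge0}\P_{x_0}(n_*=n+1)\le c_1N\sum_{n\ge0}\E_{x_0}[T_{n+1}-T_n;\,n<n_*]\le c_1N\,\E_{x_0}[\tau_B].
$$
This is {\bf (E)}. \qed

\section{Remarks on {\bf (J)} and {\bf (T)}}

\noindent{\bf Proof of Corollary \ref{sym}.} By symmetry $A\equiv0$, so
$$
H(r):=r^2h(r)={\rm tr}\,Q+2\int_0^rsN(s)\,ds,
$$
and {\bf (T)} reads $H(r)\le C_Tr^2N(r)$ for $r\le1$. We use the standard comparison $\Psi^*(s)\asymp h(1/s)$. Its upper bound follows from $1-\cos t\le2(1\wedge t^2)$, and its lower bound from averaging $\Psi$ over $B_s$.

If {\bf (T)} holds, then $(\log H)'(r)\ge2/(C_Tr)$ almost everywhere on $(0,1)$. Thus $H(r/\lambda)\le\lambda^{-2/C_T}H(r)$ for $r\le1\le\lambda$, which gives \eqref{usc} with $\alpha=2-2/C_T$.

Conversely, \eqref{usc} provides $\lambda>1$ with $H(r/\lambda)\le H(r)/2$ for all $r\le1$. If {\bf (J)} also holds, then by \eqref{j2},
$$
H(r)\le2\big(H(r)-H(r/\lambda)\big)\le2r^2N(r/\lambda)\le cr^2N(r).
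$$
The corollary now follows from Theorem \ref{main}. \qed

For a L\'evy process, condition (Jc.1) of \cite{CC} implies that
\begin{equation}\label{mono}
j(z)\le c\,j(z')\qquad\text{for almost all small }z,z'\text{ with }|z'|\le|z|.
\end{equation}
The same is true of the hypotheses of \cite{KSV} and \cite[Theorem 1.9]{GK}. The next two examples show that \eqref{mono} is not necessary for the uniform boundary Harnack principle.

\begin{example}\label{ex1}\rm
Let $d\ge1$ and $\Sigma=\{0,1,4,9,\dots\}$. Let $X$ be the purely discontinuous rotationally symmetric L\'evy process with
$$
j(z)=|z|^{-d}\exp\big(-(d+1)\,{\rm dist}(\log(1/|z|),\Sigma)\big)\quad\text{for }|z|\le1,\qquad j(z)=e^{1-|z|}\quad\text{for }|z|>1.
$$
Its L\'evy measure is infinite. Condition {\bf (J)} holds because $\log j$ is continuous, Lipschitz in $\log|z|$ for $|z|\le1$, and Lipschitz in $|z|$ for $|z|\ge1$. Condition {\bf (T)} holds because $h(r)\le c+N(r)\le cN(r)$ for $r\le1$. So the uniform principle holds. But $j(e^{-n^2-n}e_1)=e^{-n}j(e^{-n^2}e_1)$, and hence \eqref{mono} fails.
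\end{example}

\begin{example}\label{ex2}\rm
Let $d=1$, $Q=0$ and $j(\pm z)=c_\pm z^{-1-\alpha_\pm}$ for $z>0$, where $c_+>0$, $c_-\ge0$ and $0<\alpha_-<\alpha_+<2$. Then {\bf (J)} holds, while \eqref{mono} and {\bf (M2)} fail. The uniform principle holds if and only if $\alpha_+<1$ and $X_t-X_0$ is the sum of its jumps.

To see this, let $N_\pm$ be the two tails of $\nu$. Then $A'=N_+-N_-$, and $N_-(r)=o(N_+(r))$ as $r\to0$. If $\alpha_+\ge1$, then $A(r)\to-\infty$ as $r\to0$. So {\bf (T)} would require $N_+\le C_TN_-$ near $0$, which is false. If $\alpha_+<1$, then
$$
A(r)=b_0+\frac{rN_+(r)}{1-\alpha_+}-\frac{rN_-(r)}{1-\alpha_-},
$$
where $b_0$ is the drift of the finite variation process $X$. If $b_0\ne0$, then $h(r)/N(r)\to\infty$ and {\bf (T)} fails. If $b_0=0$, then $h\asymp N$, and the half-line to which $A(r)$ points carries a fixed fraction of $N(r)$. So {\bf (T)} holds.
\end{example}

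Theorem \ref{main} has a counterpart for radii of all sizes.

\begin{prop}\label{global}
Let $X$ be a L\'evy process with $\nu\ne0$. If $d=1$, suppose that $\nu$ charges both half-lines. Then statement (b) of Theorem \ref{main} holds for all $r>0$ if and only if the inequalities in {\bf (J)} hold for all $|w|\le|z|/2$ and the inequality in {\bf (T)} holds for all $r>0$.
\end{prop}

\pf Under the global conditions, the processes $X/L$, $L>0$, satisfy {\bf (J)} and {\bf (T)} with the same constants. So sufficiency follows from Theorem \ref{main}.

Conversely, assume (b) for all $r>0$. The density $j$ constructed in Lemma \ref{necJ} is then strictly positive, and \eqref{cross} holds for all $r>0$. Passing to densities gives
\begin{equation}\label{cross2}
\frac{j(z-x)}{j(z)}\le c_0\,\frac{j(z'-x)}{j(z')},\qquad|z|,|z'|>2|x|>0.
\end{equation}
Suppose that $j(z-x)\ge c_0j(z)$ for one such $z$. Then \eqref{cross2} gives $j(z'-x)\ge j(z')$ for all $|z'|>2|x|$. The disjoint balls $B(-nx,|x|/2)$, $n\ge3$, then have positive and nondecreasing $\nu$-measure, which contradicts $N(|x|)<\infty$. The balls $B(nx,|x|/2)$ exclude $j(z-x)\le c_0^{-1}j(z)$ in the same way.

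Thus $j(z-x)\asymp j(z)$ for $|x|<|z|/2$, and two steps cover $|x|=|z|/2$. By scaling, Lemma \ref{chain} now holds without restrictions on the radii. The proof of \eqref{hN} therefore applies to all $r>0$. For $d\ge2$ we also have $j(-z)\asymp j(z)$ for all $z\ne0$. This gives {\bf (T)} for all $r>0$. \qed

The extra assumption for $d=1$ cannot be dropped from Proposition \ref{global}. For the compound Poisson process with $j(z)=e^{-z}\1_{\{z>0\}}$, the L\'evy system formula shows that every $u\in\sH(D,0,r)$ satisfies
$$
u(x)=\E_x\Big[\int_0^{\tau_U}e^{X_t}dt\Big]\int_r^\infty u(z)e^{-z}dz,\qquad x\in U=D\cap B_r.
$$
So \eqref{bhp} holds with $c=1$ at all scales, although $j(z/2)/j(z)$ is unbounded.

\end{document}
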